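\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Overlapping Encounters and the Onset of Quantum Corrections
in Chaotic Spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the leading Ehrenfest-time correction to the level statistics
of quantized baker maps with a random potential. Without time-reversal
symmetry, this correction has been believed to be of order $\hbar^2$ and
to be delayed by at least two Ehrenfest times $t_E$. We prove that it is
of order $\hbar^{3/2}$, up to logarithms, and sets in at $3t_E/2$, and we
find it explicitly. With time-reversal symmetry, the same term precedes
the weak localization correction, which starts at $2t_E$.
\end{abstract}
\maketitle

The levels of a classically chaotic system are correlated like the
eigenvalues of a random matrix. A convenient measure of these correlations
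is the form factor $K(t)=\langle|{\rm Tr}\,U^t|^2\rangle$, where $U$ is
the evolution operator for one time step, acting on $N\sim1/\hbar$ states.
The form factor is a sum over pairs of periodic orbits. Identical or
mutually time-reversed orbits give $K\simeq t$ in the unitary class and
$K\simeq2t$ in the orthogonal class \cite{Berry}. The remainder $\delta K$
is the quantum correction. It comes from pairs of orbits that differ only
in how they are connected inside close self-encounters \cite{SR,Mueller}.

Such an encounter lasts for the Ehrenfest time
$t_E\simeq\lambda^{-1}\ln N$, where $\lambda$ is the Lyapunov exponent.
Aleiner and Larkin \cite{AL} discovered that this delays the quantum
correction and makes the two-level correlator oscillate. In the form later
given in Refs.~\cite{TL,BRT}, their result for the orthogonal class is
$\delta K=-(2t^2/N)\,\theta(t-2t_E)$. In the unitary class this term is
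absent, and Tian and Larkin \cite{TL} obtained from the $\sigma$-model
\begin{equation}
\delta K=-\frac{t^2}{N^2}\left[(t-3t_E)\theta(t-3t_E)
-(t-4t_E)\theta(t-4t_E)\right].
\label{TLeq}
\end{equation}
Using periodic orbits, Brouwer, Rahav and Tian \cite{BRT} found a
different function, which starts at $2t_E$. Waltner and Kuipers \cite{WK}
included further orbit configurations and returned to Eq.~(\ref{TLeq}).
These results agree on two points: there is no correction before $2t_E$,
and in the unitary class the correction is of order $\hbar^2$.

Here we sum over all pairs of orbits for a family of quantized baker maps,
with rigorous bounds on every omitted term, and show that both statements
fail. The quantum correction appears at $3t_E/2$ in both symmetry classes.
In the unitary class we obtain its asymptotic form between $3t_E/2$ and
$3t_E$. The resulting oscillation of the two-level correlator is larger
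than the one given by Eq.~(\ref{TLeq}) by a factor $\hbar^{-1/2}$, up to
logarithms.

We begin with a qualitative estimate, which is not used in the proof. Take
a periodic orbit of period $s$ with a self-encounter of duration $r$, so
that it consists of two loops $A$ and $B$. Consider the two orbits of
period $t=3s$ that run through the loops in the cyclic orders
\begin{equation}
w=(AB)(AB)(BA),\qquad w'=(AB)(BA)(BA).
\label{pair}
\end{equation}
Each of them pays two visits to the orbit $AB$, and they differ in which
visit has the extra turn. Such transfers of a turn were studied in
Refs.~\cite{BR,BRT,WK}, where the trajectory leaves the short orbit
between the visits. In Eq.~(\ref{pair}) it never leaves. It changes
branches inside the self-encounter, and the two visits overlap in time.

The stretches $AB$ and $BA$ each occur twice in $w$ and form two
encounters of duration $s+r$. The pair is coherent if $s+r\gtrsim t_E$.
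Since $r$ can be almost as large as $s$, the period can be as short as
$3t_E/2$. There are about $se^{\lambda(s-r)}$ short orbits with a
self-encounter longer than $r$, and each pair has the weight
$t^2e^{-\lambda t}$. The phases acquired in the two encounters turn out to
be opposite, so all pairs add with the same sign. Setting $r=t_E-s$, we
expect
\begin{equation}
\delta K\sim\frac{t^3}{N}\,e^{-\lambda t/3},\qquad
\tfrac32t_E<t<3t_E .
\label{estimate}
\end{equation}
Up to logarithms, this is $N^{-3/2}$ at the lower end of the interval and
falls to $N^{-2}$ only at the upper end.

We now define the model. Fix integers $a\ge2$ and $b\ge1$, and put $q=ab$.
A letter is a triple $(\sigma,\alpha,\sigma')$. Its label $\alpha$ takes
$a$ values, and its tail $\sigma$ and head $\sigma'$ take $b$ values. In a
sequence of letters, each head must equal the next tail. The classical
dynamics is the shift of the sequence, and $\lambda=\ln q$. For $b=1$ this
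is the $q$-fold baker map; $b=2$ will be needed for time reversal. The
quantum states are the $N=bq^n$ words of $n\ge3$ letters, so that $t_E=n$,
and
\begin{equation}
U|x_0\dots x_{n-1}\rangle=q^{-1/2}\sum_{x_n}F(x_0,x_n)\,
e^{i\varphi(x_1\dots x_n)}\,|x_1\dots x_n\rangle .
\label{map}
\end{equation}
The $q\times q$ matrix $F$ is indexed by the tail and label of $x_0$ and
by the head and label of $x_n$. Its entries have modulus one and
$F/\sqrt q$ is unitary; the Fourier matrix is an example. The phases
$\varphi$ are independent and uniformly distributed. They describe a
random potential varying on the scale of a Planck cell and play the part
of the regularizer of Ref.~\cite{AL}. For $q=2$ this is the binary graph
model of Tanner \cite{Tanner}. Its classes of correlated orbits were
studied at long times in Refs.~\cite{Tanner,GO}.

The trace of $U^t$ is exactly the sum of the amplitudes
\begin{equation}
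{\cal M}_w=q^{-t/2}\prod_{i=1}^{t}F(w_i,w_{i+n})\,
e^{i\varphi(w_{i+1}\dots w_{i+n})}
\label{amplitude}
\end{equation}
over the $q^t$ sequences $w$ of period $t$. Periods need not be minimal,
and an orbit is a sequence taken up to a shift. We call $j$ consecutive
letters a $j$-window. The product ${\cal M}_w{\cal M}_{w'}^*$ survives the
averaging if and only if $w$ and $w'$ have the same $n$-windows with the
same multiplicities. The terms in which $w'$ is a shift of $w$ give the
diagonal part $K_d(t)=t+O(tq^{-t/2})$, which does not depend on $n$. In
the other surviving terms we call $w$ and $w'$ partners. Their sum is
$\delta K=K-K_d$.

We will prove three statements. First,
\begin{equation}
\delta K(t)=0\qquad\text{for}\quad t<\tfrac32(n+1).
\label{threshold}
\end{equation}
Second, for any fixed $0<\epsilon<1$,
\begin{equation}
\delta K(t)=\frac{t^2}{N}\,q^{-t/3}\left[\Phi(t)+O(1)\right]
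\qquad\text{for}\quad t\le(3-\epsilon)n .
\label{main}
\end{equation}
Here $\Phi(t)=0$ unless $t$ is divisible by three, and
\begin{equation}
\Phi(3s)=\sum_{p=1}^{s-1}\chi\big(2s-n-\gcd(p,s)\big),\qquad
\chi(k)=\begin{cases}0,&k<0,\\ q-b,&k=0,\\ q-1,&k>0.\end{cases}
\label{Phi}
\end{equation}
Third, with $m=n-1$,
\begin{equation}
|\delta K(t)|\le6\,t^{10}q^{-m}\max\big(q^{-t/3},q^{-m}\big)
\qquad\text{for}\quad t\le q^{m/14}.
\label{bound}
\end{equation}
The constants in $O(\cdot)$, and the constants $C$ below, depend only on
$q$ and $\epsilon$.

For $3s\ge\frac32(n+1)$, the sum $\Phi(3s)$ is at least Euler's totient of
$s$, which is at least a constant times $s/\ln\ln s$. It therefore
dominates the error in Eq.~(\ref{main}). For $t=3s>(\frac32+\epsilon)n$,
all but a bounded number of its terms equal $q-1$. Then
$\delta K\simeq(q-1)t^3e^{-\lambda t/3}/(3N)$, in agreement with
Eq.~(\ref{estimate}).

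Our tool is the sequence of window graphs introduced by Rauzy
\cite{Rauzy}. Consider one or two periodic sequences over an arbitrary
alphabet, with periods adding up to $T$. The vertices of the graph $G_j$
are their distinct $j$-windows. The edges are their distinct
$(j+1)$-windows, each leading from its first $j$ letters to its last $j$
letters. Let $P_j$ be the number of vertices. The difference
$\beta_j=P_{j+1}-P_j$ counts the branchings: it is the sum over the
vertices of the number of exits minus one, and likewise for entrances.

Suppose that $G_j$ is connected and $\beta_j\ge1$. The same then holds at
all lower levels, because the final part of a window with two
continuations also has two continuations. Let $r$ be the highest level in
$[1,j]$ with $\beta_r=1$, and put $s=P_{r+1}$. Summing the $\beta_i$ and
using $P_{j+1}\le T$, we get $s\ge P_1+r$ and $T\ge s+2(j-r)$. Hence
\begin{equation}
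P_1\le s-r\le\frac{T+s}{2}-j .
\label{basic}
\end{equation}
If there is no such level, the same summation gives $P_1\le T-2j$.

The graph $G_r$ has one vertex $X$ with two exits. It consists of the two
paths $A$ and $B$ that leave $X$ and end at the first return to it. An
$(r+2)$-window is a passage through a vertex of $G_r$. There are at most
$s+1$ passages unless $X$ also has two entrances, in which case there are
at most $s+2$. If $r<j$, then $\beta_{r+1}\ge2$, so all $s+2$ passages are
present. In that case $G_r$ is a figure eight with loops of total length
$s$, and all four successions $AA$, $AB$, $BA$, $BB$ occur.

We apply this, with $j=m$ and $T=t$, to a sequence $w$ that has a partner
$w'$. We have $\beta_m\ge1$, since otherwise $G_m$ is a single cycle and
$w'$ is a shift of $w$. If the level $r$ exists, $w$ and $w'$ are
different cyclic words in $A$ and $B$ that use each path equally often.
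Each path is therefore used at least twice. If $r<m$, both words contain
$AA$ and $BB$. Were $A$ used only twice, both would be $AAB\dots B$, and
similarly for $B$. So for $r<m$ each loop is used at least three times,
and the excess $\xi=t-3s$ is nonnegative. Introducing
\[
c=\tfrac23t-m,
\]
we arrive at three possible cases:
\begin{equation}
\begin{array}{lll}
\text{(i)}&\text{no level $r$ exists,}\quad&P_1\le t-2m;\\[2pt]
\text{(ii)}&r=m,&P_1\le s-m\le c-t/6;\\[2pt]
\text{(iii)}\quad&r<m,&P_1\le s-r\le c-\xi/6 .
\end{array}
\label{cases}
\end{equation}
Since $P_1\ge2$, each case requires $t\ge\frac32(n+1)$. This proves
Eq.~(\ref{threshold}).

The main term comes from case (iii) with $\xi=0$, where
Eq.~(\ref{cases}) gives $r\ge m-s$. The cyclic words available are
$AAABBB$ and the two words (\ref{pair}). Partners must contain $AA$
equally often, so they are the pair (\ref{pair}).

To count these pairs, define an eight of level $r$ and length $s$ as an
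ordered pair of sequences $A$, $B$ with periods $p$ and $s-p$ that agree
at positions $1,\dots,r$ and differ at positions $0$ and $r+1$. They trace
two closed paths through their common window $X$. We call the eight simple
if no $r$-window is met twice along these paths, apart from $X$ at their
ends.

Every simple eight with $m-s\le r<m$ produces partners (\ref{pair}) with
equal amplitudes. To see this, regard a window as a path on the eight.
Call a complete loop on this path interior if it contains neither the
first nor the last edge. If the interior loops are all of one kind, the
number of occurrences of the path depends only on the lengths of the runs
of $A$ and of $B$. These lengths are $1$ and $2$ in both words. An
$n$-window has $n-r\le s+1$ edges and cannot have both loops in its
interior, so $w$ and $w'$ are partners.

An $(n+1)$-window can have both loops in its interior only if $r=m-s$. It
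then consists of $AB$ or $BA$ with one edge on each side. Its first letter
is fixed by the preceding loop and its last letter by the following loop.
Each of the four combinations of these two loops occurs exactly once in
$w$ and once in $w'$. The products of $F$ in Eq.~(\ref{amplitude}) thus
coincide, and ${\cal M}_w={\cal M}_{w'}$.

The eight can also be recovered from $w$. For $r<j\le m$, the last $j-r$
edges of $AB$ and of $BA$ are different windows with two continuations
each, so $r$ is the highest level with $\beta_r=1$. Exchanging $A$ and $B$
exchanges $w$ and $w'$. Ordered pairs of orbits with $\xi=0$ are therefore
in one-to-one correspondence with simple eights of length $s=t/3$ and
level $m-s\le r<m$. Each contributes $t^2q^{-t}$ to $\delta K$.

Let $H_r$ be the number of pairs of sequences with periods $p$ and $s-p$
that agree at $r\ge1$ given consecutive positions, and let $d=\gcd(p,s)$.
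The theorem of Fine and Wilf \cite{FW} states that two such sequences are
identical if they agree at $s-d$ consecutive positions. These $s-d$
equalities reduce $s$ free symbols to $d$, so they are independent. We
impose $r$ equalities on the labels and $r+1$ on the chain of heads and
tails. Hence
\begin{equation}
H_r=a^{\max(s-r,\,d)}\,b^{\max(s-r-1,\,d)} .
\label{H}
\end{equation}
The number of these pairs that differ at the next position is
$H_r-H_{r+1}$. It is at most $q^{s-r}$ and vanishes for $r\ge s$. The
number of eights is $H_r-2H_{r+1}+H_{r+2}$. For $s=t/3<m$, the sum over
$r\ge m-s$ telescopes, and the total number of eights is
\begin{equation}
\sum_{p=1}^{s-1}\left(H_{m-s}-H_{m-s+1}\right)
=\frac{q^{c-1}}{b}\,\Phi(t).
\label{eights}
\end{equation}
Multiplied by $t^2q^{-t}$, this is the first term of Eq.~(\ref{main}). It
remains to show that there are only $O(q^c)$ other pairs of partner
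orbits, and only $O(q^c)$ nonsimple eights in Eq.~(\ref{eights}).

For this we need two counting bounds. A list of coincidences between
windows divides the positions into classes forced to carry the same
letter. Replacing each letter by the name of its class gives a sequence
over a new alphabet, which we call a pattern. Equations (\ref{basic}) and
(\ref{cases}) apply to patterns, with $P_1$ the number of classes. At most
$q^{P_1}$ sequences fit a pattern, since it suffices to choose a label and
a head for each class. At most $T^{2k}$ patterns arise from $k$
coincidences of windows of a given length.

The first bound uses the rearrangement argument of Ukkonen and Pevzner
\cite{UP}. Regard the $t$ occurrences of $n$-windows in $w$ as
distinguishable edges. Then $w$ and its partner $w'$ are two circuits
through all the edges, which we start at the same edge. Write $w=LSV$,
where $L$ is the longest common initial part and $V$ begins with the edge
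that $w'$ takes next. The path $S$ is closed. At some moment $w'$ passes
from an edge of $V$ to an edge of $S$. Thus $S=S_1S_2$ and $V=V_1V_2$,
where $V_1$ is nonempty and ends at the vertex where $S_2$ begins. The
circuit $LV_1S_2S_1V_2$ follows $w'$ further than $w$ does.

Repeating this step, we reach $w'$. The first step that changes the orbit
produces a partner of $w$ from just two coincidences of $m$-windows. The
pattern of these two coincidences can be rearranged in the same way, so it
also has a partner and obeys Eq.~(\ref{cases}). The number of sequences
with a partner is therefore at most
\begin{equation}
t^4q^{\max(c,\,t-2m)} .
\label{count1}
\end{equation}

The second bound concerns pairs of sequences with given periods adding up
to $T$, for which $G_j$ is connected and $\beta_j\ge2$. One coincidence of
$j$-windows connects the two sequences. Two more exhibit either two
branching vertices or one vertex with three exits. The pattern of these
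three coincidences again has a connected graph with $\beta_j\ge2$. If it
has no level with $\beta_r=1$, then $P_1\le T-2j$. Otherwise all four
successions of its loops occur, so $s\le T/2$ and Eq.~(\ref{basic}) gives
$P_1\le3T/4-j$. The number of such pairs is therefore at most
\begin{equation}
T^6q^{T-j-\min(j,\,T/4)} .
\label{count2}
\end{equation}

Now let $\frac32n\le t\le(3-\epsilon)n$, let $n$ be large, and put
$\eta=\epsilon/10$. Call a sequence with a partner regular if it belongs
to case (iii) with $r\ge\eta n$. We claim that at most
$n^Cq^{c-\eta n/4}$ sequences with a partner are not regular. A partner is
determined by three of its $n$-windows, so each sequence has at most $t^3$
partners, and the claim makes these pairs negligible.

In case (ii), the periods of $A$ and $B$ add up to more than $m$ and at
most $t/2$. By Eq.~(\ref{H}), there are at most $q^{t/2-m}=q^{c-t/6}$
choices of $A$ and $B$ for given periods. The longer of them is used a
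bounded number of times, which leaves at most $n^C$ words. This proves the
claim in case (ii).

The other irregular sequences have $\beta_j\ge2$ for all
$\eta n\le j\le m$. For each of them take the pattern used in deriving
Eq.~(\ref{count1}). Patterns with at most $c-\eta n$ classes account for
at most $t^4q^{c-\eta n}$ sequences. Both $t-2m$ and $c-t/6$ are less than
$c-\eta n$, so any other pattern belongs to case (iii). Marking its
parameters by hats, we find from Eq.~(\ref{cases})
\[
\hat\xi<6\eta n,\qquad
\hat s>\hat r\ge\hat s-c=m-\frac{t+\hat\xi}{3}\ge\eta n .
\]
Fill the two loops of this pattern with the letters of $w$. We obtain two
sequences of total period $\hat s$ which, given the pattern, determine
$w$. Their graph at level $\hat r$ is that of $w$, so it is connected and
has $\beta_{\hat r}\ge2$. By Eq.~(\ref{count2}), there are at most
$n^Cq^{\hat s-\hat r-\eta n/4}\le n^Cq^{c-\eta n/4}$ possibilities. This
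completes the proof of the claim.

Next consider regular orbits with $\xi\ge1$. For given $\xi$, the two
periods and the two cyclic words in $A$ and $B$ can be chosen in
$O(\xi^C)$ ways. Indeed, if $\xi<s/2$, the longer loop is used exactly
three times. The shorter loop then has length at most $\xi$ and is used at
most $\xi+3$ times. If $\xi\ge s/2$, then $\xi>\eta n/2$, and the longer
loop is used at most $6/\eta$ times, which leaves $n^C=O(\xi^C)$ choices.
For given periods, Eqs.~(\ref{cases}) and (\ref{H}) allow at most
$2q^{c-\xi/6}$ eights, summed over $r$. The number of these pairs of
orbits is thus
\[
O\Big(q^c\sum_{\xi\ge1}\xi^Cq^{-\xi/6}\Big)=O(q^c).
\]

Nonsimple eights in Eq.~(\ref{eights}) are treated in the same way. They
have $r\ge m-s\ge\eta n$ and $s-r\le c$. By Eq.~(\ref{count2}), at most
$n^Cq^{c-\eta n/4}$ of them have $\beta_r\ge2$. If $\beta_r=1$, the graph
is a simple eight of length $s-\xi$ with some $\xi\ge1$, because $X$ has
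two entrances and two exits. The sequences $A$ and $B$ are words in its
loops. The preceding argument, with one use of each loop in place of
three, gives $O(\xi^Cq^{c-\xi})$ possibilities, and the sum over $\xi$ is
again $O(q^c)$. Equation (\ref{main}) is proved.

At longer times we must also control the number of partners. Call an
$m$-window repeated if it occurs more than once per period. Partners have
the same repeated windows. Let $g(w)$ be the largest number of mutually
disjoint occurrences of repeated windows on the cycle $w$. A partner $w'$
can be reconstructed from the position in $w$ of its first $m$-window as
follows. After a window that is not repeated, the next letter is forced.
After a repeated one, we specify the next $n$ letters by their position in
$w$. This happens at most $g(w')+1$ times, so $w$ has at most $t^{g+2}$
partners with $g(w')\le g$.

If $g(w)=g$, then $g$ coincidences put $gm$ positions into classes of size
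at least two. There are thus at most $t^{2g}q^{t-gm/2}$ such sequences.
At the cost of a factor two, we may assume $g(w')\le g(w)$. Using
Eq.~(\ref{count1}) for $g\le4$, we obtain
\[
|\delta K(t)|\le2t^{10}q^{\max(c,\,t-2m)-t}
+2\sum_{g\ge5}t^{3g+2}q^{-gm/2}.
\]
For $2\le t\le q^{m/14}$ the second term is at most $4t^{10}q^{-2m}$,
which proves Eq.~(\ref{bound}).

We can now find the two-level correlator
\[
R(\omega)=1+\frac{2}{N^2}\,{\rm Re}\sum_{t\ge1}K(t)\,e^{i\omega^+t},
\qquad\omega^+=\omega+i\gamma .
\]
We take a level broadening $\gamma\ge N^{-1/40}$, which can still be much
smaller than $1/t_E$. For $t\le5n/2$ we use Eqs.~(\ref{threshold}) and
(\ref{main}). By Eq.~(\ref{bound}), the sum of $|\delta K|$ over
$5n/2<t\le N^{1/30}$ is $o(N^{-3/2})$. Later times are removed by the
broadening, since $|\delta K|\le N^2+t$. The quantum correction is
therefore, uniformly in $\omega$,
\[
\delta R(\omega)=\frac{2}{N^3}\,{\rm Re}\sum_t
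t^2q^{-t/3}\Phi(t)\,e^{i\omega^+t}+O\big(n^2N^{-7/2}\big).
\]
The terms of this sum decrease geometrically beyond the threshold. For
$|\omega^+|\lesssim1/t_E$ we obtain
\begin{equation}
\delta R(\omega)=\left(\frac{\Delta\,t_E}{2\pi}\right)^3
\frac{1}{\sqrt N}
\left[{\cal C}_n\,{\rm Re}\,e^{3i\omega^+t_E/2}
+O\!\left(\frac1{t_E}\right)\right],
\qquad
{\cal C}_n=\frac{2\sqrt N}{n^3}\sum_tt^2q^{-t/3}\Phi(t),
\label{Rfinal}
\end{equation}
where $\Delta=2\pi/N$ is the mean level spacing. The coefficient
${\cal C}_n$ is bounded above by a constant and below by a positive
constant times $1/\ln\ln n$. At these frequencies Eq.~(\ref{TLeq}) gives
$\delta R\sim(\Delta\,t_E)^4$. Equation (\ref{Rfinal}) is larger by a
factor of order ${\cal C}_n\sqrt N/t_E$ and has the period $4\pi/(3t_E)$.

To pass to the orthogonal class, take $a=b=2$, let all indices be $\pm1$,
and define the reverse of a letter by $\bar x=(-\sigma',-\alpha,-\sigma)$.
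A word is reversed by reversing its letters and their order. Choose $F$ so
that $F(x,\bar y)$ is symmetric in $x$ and $y$, and give mutually reversed
words the same phase $\varphi$. The map is then invariant under time
reversal, and ${\cal M}_{\bar w}={\cal M}_w$.

No word equals its own reverse, because the label or head at its center
would have to equal its negative. An $m$-window and its reverse can
therefore neither overlap nor touch. For $t<2n$ it follows that the graphs
$G_m$ of $w$ and $\bar w$ have no common vertex. A sequence $w'$ that
survives the averaging together with $w$ runs on the union of these
graphs, and so stays on one of them. Hence
\begin{equation}
K_{\rm orth}(t)=2K_d(t)+2\,\delta K(t)\qquad\text{for}\quad t<2n,
\label{orth}
\end{equation}
with $\delta K$ given by Eqs.~(\ref{threshold}) and (\ref{main}). At
$t=2n$ there appear the pairs $Yx\bar Yy$ and $Y\bar x\bar Yy$, where $Y$
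is an $m$-window and $x,y$ are letters. These are the Sieber--Richter
pairs \cite{SR}, so the model has the threshold $2t_E$ of Ref.~\cite{AL}
with $t_E=n$. Equation (\ref{orth}) shows that the quantum correction is
already present half an Ehrenfest time earlier.

Two points concerning the meaning of these results should be made clear.
First, the diagonal part $K_d$ contains repetitions of short orbits, whose
contribution near $3t_E/2$ is larger than $\delta K$. It does not depend
on $\hbar$, however. It adds to $N^2R$ a fixed function analytic for
$|{\rm Im}\,\omega|<\lambda/2$, with no structure on the scale $1/t_E$.
The whole dependence of $K(t)$ on $\hbar$ is contained in $\delta K$.
Second, the proof covers the maps (\ref{map}), and it bounds the terms of
order $\hbar^2$ without evaluating them. The orbits (\ref{pair}) exist in
smooth hyperbolic systems as well, but there Eq.~(\ref{estimate}) remains
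a heuristic estimate. Without the random potential such pairs may stay
coherent at still shorter times: on surfaces of constant negative
curvature their lengths are exactly equal \cite{HR}.

Our argument also answers a question of Luchinin, Puzynina and Rao
\cite{LPR}: the shortest window length whose multiplicities determine
every cyclic word of length $t\ge6$ is $\lfloor2t/3\rfloor$. This length
suffices by Eq.~(\ref{cases}). Conversely, for $i<j<k$ the rearrangement
at the repeated windows $0^i10^j$ and $0^j10^i$ turns $10^i10^j10^k$ into
$10^i10^k10^j$, so these words have the same $(i+j+2)$-windows. The
choices $(j-i,k-i)=(1,2)$, $(1,3)$ and $(2,3)$ cover all $t\ge6$ and give
$i+j+2=\lfloor2t/3\rfloor-1$.

To conclude, we have found the leading quantum correction to the level
statistics of baker maps without time-reversal symmetry. It is of order
$\hbar^{3/2}$, starts at $3t_E/2$, and is given by Eqs.~(\ref{main}) and
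(\ref{Rfinal}). In the orthogonal class it is the earliest quantum
correction. It arises from two encounters that overlap along a
self-approaching periodic orbit. The conditions for these encounters are
not independent, so the term is missed by an expansion that assigns one
power of $\hbar$ to each encounter.

\end{document}
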